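\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hcr}{\operatorname{H}_{\mathrm{crys}}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\RGcr}{\mathbf{R}\Gamma_{\mathrm{crys}}}
\newcommand{\kos}[2]{\operatorname{K}[#1;#2]}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\lot}{\otimes^{\mathbf L}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bsy}{\boldsymbol y}
\newcommand{\bst}{\boldsymbol\theta}
\newcommand{\BP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
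\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{chunk}[theorem]{}

\begin{document}

\title{Crystalline cohomology over the Frobenius endomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The question whether a singular projective variety can have finitely generated crystalline cohomology is answered. Such varieties are constructed over every perfect field of positive characteristic, in every dimension at least two; from dimension three on they are normal. These dimensions cannot be lowered: it is proved that an isolated singular point, of whatever type, makes the crystalline cohomology of a proper scheme infinitely generated. The same conclusion is obtained for all singular complete intersections in projective space. Both results come from a criterion for regularity of Kunz's type, which is established by computing Koszul homology over the Frobenius endomorphism.
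\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a perfect field of characteristic $p>0$ and $W$ its ring of Witt vectors. Crystalline cohomology attaches $W$-modules $\Hcr^i(X/W)$ to every scheme $X$ of finite type over $k$. Berthelot \cite{Be} proved that they are finitely generated when $X$ is proper and \emph{smooth}. Much less is understood in the presence of singularities. The cohomology is then computed from the divided power envelope of an ideal that need not be generated by a regular sequence, and such envelopes can have torsion; see the appendix to \cite{BO2}.

A basic question, raised by de Jong and studied by Bhatt \cite{Bh}, is whether there exists any \emph{singular} projective variety whose crystalline cohomology is finitely generated. The closest earlier results known to us are those of \cite{Bh}. There infinite generation is proved for local complete intersections with isolated singularities of special types, such as toric points and ordinary double points. The proofs use derived de Rham cohomology, whose comparison with crystalline cohomology requires the complete intersection hypothesis.

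We show that such varieties do exist, and we determine the least dimension in which they occur: it is two in general, and three for normal varieties. For the lower bounds we prove that a single isolated singular point forces infinite generation, with no hypothesis on its nature or on the other singularities. We also prove that no example is a complete intersection in projective space, whatever its singular locus.

The method for the negative results comes from the work of Avramov, Iyengar, and Miller \cite{AIM} on homology over local homomorphisms. To measure a complex on which a ring acts through a homomorphism, they first replace it by a Koszul complex. When the homomorphism sends the maximal ideal deep enough, as powers of Frobenius do, the resulting homology \emph{separates} into a tensor product of independent factors. One factor records the singularity, and this yields a proof of Kunz's criterion \cite{Ku} for regularity; see \cite[(6.2.2), (12.2.4), (13.3)]{AIM}. De Rham complexes are suited to this treatment, because their differentials become linear when scalars act through Frobenius. The theorems of \cite{AIM} assume a finiteness that is here the point at issue, so we prove the form of separation that we need.

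Section \ref{Complexes} collects facts on Koszul complexes and on crystalline cohomology. In Section \ref{Separation} we attach a twisted de Rham complex to a polynomial, and show that its Koszul homology over Frobenius separates when the polynomial has no terms of degree less than two. The ingredients are classical: Jacobson's formula for $p$th powers, and Cartier's theorem on connections with zero $p$-curvature, see \cite[\S5]{Ka}.

In Section \ref{Regularity} we place an arbitrary singularity between a hypersurface and an arc. The classes found in Section \ref{Separation} survive on the arc, so they survive on the singularity itself. It follows that an algebra of finite type is regular if and only if its crystalline cohomology over $k$ is finitely generated over Frobenius. No description of its divided power envelope is needed.

Global consequences are drawn in Section \ref{Obstructions}. Theorem \eqref{isolated} deals with isolated singularities, and Theorem \eqref{ci} with complete intersections. Theorem \eqref{twists} shows that cohomology with coefficients in finitely many crystals of rank one detects every singularity of a projective scheme.

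The examples are given in Section \ref{Coverings}, see Theorem \eqref{existence}. They are cyclic coverings, singular along an elliptic curve. We use the familiar splitting of the cohomology of a covering into eigenspaces, as in \cite[\S3]{EV}, and the device, familiar from bielliptic surfaces, of letting a torsion point on an elliptic curve discard all eigenspaces except the invariant one.

\section*{Notation}

We fix a perfect field $k$ of characteristic $p>0$, write $W$ for its ring of Witt vectors, and set $W_m=W/p^mW$. The letter $A$ stands for either $k$ or $W$.

Unless another base is named, schemes are separated and of finite type over $k$. A \emph{variety} is a geometrically integral scheme. As $k$ is perfect, a scheme $X$ is regular at a point if and only if it is smooth there; the remaining points form the closed set $\Sing X$.

A \emph{finite} module is a finitely generated one. Differentials raise degrees, and $\HH(N)$ denotes the direct sum of the modules $\HH^i(N)$. De Rham complexes over the relevant base ring are denoted $\Omega$. We set
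\[
Q=k[x_1,\dots,x_n]\,,\qquad \fm=(x_1,\dots,x_n)Q\,,\qquad S=k[y_1,\dots,y_n]
\]
and let $\phi\colon S\to Q$ be the homomorphism of $k$-algebras with $\phi(y_i)=x_i^p$. It is finite, with image the subring of $p$th powers. As $d(x_i^p)=0$, each DG (differential graded) module over $\Omega_Q$ is a complex of $S$-modules through $\phi$.

For a ring $V$, the divided power algebra $V\langle T\rangle$ has basis $\{T^{(j)}\}_{j\ge0}$. We set $T^{(j)}=0$ for $j<0$, and let $\partial_T$ be the $V$-linear derivation with $\partial_T(T^{(j)})=T^{(j-1)}$. In other rings divided powers are written $\gamma_j$.

\section{Complexes}
\label{Complexes}

This section fixes constructions and states the results quoted from the literature.

\subsection{Koszul complexes}
Let $\bst=\theta_1,\dots,\theta_c$ be commuting endomorphisms of a complex $N$ of $k$-vector spaces. The Koszul complex $\kos{\bst}N$ is defined inductively as the mapping cone of $\theta_c$ on $\kos{\theta_1,\dots,\theta_{c-1}}N$. Up to isomorphism, it does not depend on the order of the $\theta_i$.

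\begin{chunk}
\label{les}
For a single endomorphism $\theta$ there are exact sequences
\[
0\lra\Coker\HH^i(\theta)\lra\HH^i(\kos\theta N)\lra\Ker\HH^{i+1}(\theta)\lra0
\]
\end{chunk}

\begin{chunk}
\label{betti}
Let $N$ be a complex of $S$-modules and set $\bsy=y_1,\dots,y_n$. There is a natural morphism $\kos{\bsy}N\to N/\bsy N$, which is a quasi-isomorphism when $N$ is a bounded complex of free modules. If $\HH(N)$ is finite over $S$, then $\HH(\kos{\bsy}N)$ is finite over $k$.

Indeed, $\kos{\bsy}S$ is a free resolution of $k$, whence the first assertion. For the second, $\HH(\kos{\bsy}N)$ is finite over $S$ by \eqref{les}, and is annihilated by $\bsy$.
\end{chunk}

\begin{chunk}
\label{nilpotent}
If an endomorphism of a short exact sequence of complexes is nilpotent on the cohomology of two of its terms, then it is nilpotent on that of the third. This is read off the long exact sequence.
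\end{chunk}

The next lemma is a variant of the length estimate in \cite[(1.2.3)]{AIM}.

\begin{lemma}
\label{sandwich}
If each $\HH(\theta_i)$ is nilpotent and $\HH(\kos{\bst}N)$ is finite over $k$, then $\HH(N)$ is finite over $k$.
\end{lemma}

\begin{proof}
Set $H=\HH(\kos{\theta_1,\dots,\theta_{c-1}}N)$. By \eqref{nilpotent}, one has $\theta_c^vH=0$ for some $v$. By \eqref{les}, the kernel $H'$ of $\theta_c$ on $H$ is finite. Thus $\rank_kH\le v\rank_kH'<\infty$, and induction on $c$ applies.
\end{proof}

\subsection{Envelopes}
Divided power envelopes of ideals in $W_m$-algebras are taken to be compatible with the divided powers on $pW_m$. They are functorial in the pair formed by the algebra and the ideal.

\begin{chunk}
\label{flat}
If $V\to V'$ is flat and $D$ is the envelope of an ideal $J$ of $V$, then $V'\otimes_VD$ is the envelope of $JV'$; see \cite[(3.21)]{BO}. In particular, a closed immersion of $X$ into a smooth $W_m$-scheme $P$ has an envelope $\cD$. It is a quasi-coherent $\cO_P$-algebra supported on $X$.
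\end{chunk}

\begin{chunk}
\label{regular sequence}
Let $f_1,\dots,f_c$ be elements of $V=W_m[x_1,\dots,x_n]$ whose images in $Q$ form a regular sequence at each of their common zeros. The envelope of $(p,f_1,\dots,f_c)$ is
\[
D_m=V\otimes_{W_m[T_1,\dots,T_c]}W_m\langle T_1,\dots,T_c\rangle
\qquad\text{where}\qquad T_i\mapsto f_i
\]
It is flat over $W_m$. The ring $D_1$ is a free module over $Q/(f_1^p,\dots,f_c^p)$ on the products $\gamma_{pj_1}(f_1)\cdots\gamma_{pj_c}(f_c)$ with $j_1,\dots,j_c\ge0$.

Indeed, the map $W_m[T_1,\dots,T_c]\to V$ is flat in a neighborhood of the common zeros, so \eqref{flat} gives the first two assertions. The last one holds because $k\langle T\rangle$ is free over $k[T]/(T^p)$ on the elements $T^{(pj)}$.
\end{chunk}

\subsection{Crystalline cohomology}
Let $\cF_{X/W_m}$ be the derived direct image, on the Zariski site of $X$, of the structure sheaf of the crystalline site of $X$ over $W_m$. Let $\cF_{X/W}$ be the derived inverse limit of these complexes. We set
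\[
\RGcr(X/A)=\RG(X,\cF_{X/A})\qquad\text{and}\qquad \Hcr(X/A)=\HH(\RGcr(X/A))
\]

\begin{chunk}
\label{poincare}
For $X\subseteq P$ and $\cD$ as in \eqref{flat}, the sheaf $\cD\otimes_{\cO_P}\Omega_P$ is a DG algebra over $\Omega_P$, in which $d\gamma_j(f)=\gamma_{j-1}(f)\,df$ for $f$ in the ideal of $X$. There is an isomorphism
\[
\cF_{X/W_m}\simeq\cD\otimes_{\cO_P}\Omega_P
\]
in the derived category, natural in the pair $(X,P)$. More generally, a $\cD$-module with a compatible, integrable, quasi-nilpotent connection defines a crystal, and its de Rham complex computes the cohomology of that crystal; see \cite[(6.6), (7.1)]{BO}.

A finite affine covering shows that $\Hcr^i(X/A)=0$ for $i\gg0$. Thus, $\Hcr(X/A)$ is finite over $A$ if and only if every $\Hcr^i(X/A)$ is.
\end{chunk}

\begin{chunk}
\label{comparison}
The surjections $\cD\otimes\Omega_P\to\Omega_X$ glue, see \cite[(II.1.1)]{Il}, to a morphism
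\[
\rho_A\colon k\lot_A\cF_{X/A}\lra\Omega_X
\]
It is compatible with restriction to open subsets. It is an isomorphism over the smooth locus of $X$, by \eqref{poincare} applied to local smooth liftings.
\end{chunk}

\begin{chunk}
\label{affine}
Let $X=\Spec R$ with $R=Q/I$, and set $Q_A=A[x_1,\dots,x_n]$. Let $D_m$ be the envelope of the kernel of $W_m[x_1,\dots,x_n]\to R$. The maps $D_{m+1}\to D_m$ are surjective, so $\RGcr(X/A)$ is represented by the following DG algebra $C_A$ over $\Omega_{Q_A}$:
\[
C_k=D_1\otimes_Q\Omega_Q\qquad\text{and}\qquad
C_W=\varprojlim_m\,(D_m\otimes_{Q_W}\Omega_{Q_W})
\]
It is concentrated in degrees $0,\dots,n$. The morphism $\RG(X,\rho_A)$ is induced by the canonical maps $C_A\to C_k\to\Omega_R$.

For $f\in I$ one has $f^p=p!\,\gamma_p(f)=0$ in $D_1$. An element of $R$ therefore acts on $C_k$ as multiplication by the $p$th power of any preimage in $Q$. We say that $R$ acts on $\Hcr(X/k)$ \emph{through Frobenius}. Finiteness for this action amounts to finiteness over $S$.
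\end{chunk}

\begin{chunk}
\label{extension}
If $k'$ is a finite extension of $k$, then $W(k')$ is a finite free $W$-module. By \eqref{flat} and \eqref{poincare}, the constructions above commute with this change of base. Thus, in proving that cohomology is not finite we may enlarge $k$ so that a given closed point becomes rational.
\end{chunk}

\section{Separation}
\label{Separation}

The differential of the complex introduced below depends on a polynomial. We show that the dependence disappears on passing to the Koszul complex over $\phi$, provided the polynomial is singular at the origin.

\begin{construction}
\label{twisted}
For $f\in Q_A$, let $B_A(f)$ be the DG algebra over $\Omega_{Q_A}$ with underlying algebra $A\langle T\rangle\otimes_A\Omega_{Q_A}$, where each $T^{(j)}$ has degree $0$, and with differential
\[
d(T^{(j)}\omega)=T^{(j)}d\omega+T^{(j-1)}df\wedge\omega
\]
Thus, $B_k(f)$ is the de Rham complex of $Q\langle T\rangle$ for the commuting operators
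\[
\nabla_i=\partial_i+\partial_i(f)\,\partial_T\qquad\text{where}\qquad\partial_i=\partial/\partial x_i
\]
It is a bounded complex of free $S$-modules. Projection onto degree $0$, followed by reduction modulo $\fm$, gives a morphism $B_k(f)/\bsy B_k(f)\to k\langle T\rangle$, where the target has zero differential. We call it \emph{evaluation}.
\end{construction}

\begin{theorem}
\label{separated}
If $f$ is in $\fm^2$, then there is an isomorphism
\[
\HH(\kos{\bsy}{B_k(f)})\cong\HH(\kos{\bsy}{\Omega_Q})\otimes_kk\langle T\rangle
\]
and evaluation induces a bijection $\HH^0(\kos{\bsy}{B_k(f)})\to k\langle T\rangle$.
\end{theorem}

The proof uses the following case of Cartier's theorem \cite[(5.1)]{Ka}. We set $\overline Q=Q/(x_1^p,\dots,x_n^p)$, and note that the $\partial_i$ act on this ring.

\begin{lemma}
\label{cartier}
Let $L$ be a $\overline Q$-module with $k$-linear operators $\nabla_1,\dots,\nabla_n$ satisfying
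\[
[\nabla_i,\nabla_j]=0\,,\qquad[\nabla_i,x_j]=\delta_{ij}\,,\qquad\nabla_i^p=0
\]
For $H=\bigcap_i\Ker\nabla_i$, multiplication $\overline Q\otimes_kH\to L$ is bijective and carries $\partial_i\otimes1$ to $\nabla_i$. In particular, $H\to L/\fm L$ is bijective.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the $k$-algebra generated by $\overline Q$ and symbols $\nabla_i$, subject to the displayed relations. It has rank at most $p^{2n}$, and acts on $\overline Q$ with $\nabla_i$ acting as $\partial_i$. For $0\le a,b<p$, the operator $x^a\partial^{p-1}x^{p-1}\partial^b$ on $k[x]/(x^p)$ sends $x^b$ to a non-zero multiple of $x^a$ and kills the other powers of $x$. Hence $\Lambda\to\operatorname{End}_k(\overline Q)$ is surjective, and so bijective. Every $\Lambda$-module is therefore a direct sum of copies of $\overline Q$, and for $L=\overline Q$ the assertions are evident.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\eqref{separated}}]
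By \eqref{betti}, the complex $\kos{\bsy}{B_k(f)}$ maps quasi-isomorphically to the de Rham complex of $L=\overline Q\langle T\rangle$.

The operator $a=\partial_i(f)\partial_T$ on $Q\langle T\rangle$ lies in the commutative ring $Q[\partial_T]$, on which $[\partial_i,-]$ acts by differentiating coefficients. In this situation Jacobson's formula reads $(\partial_i+a)^p=\partial_i^p+a^p+\partial_i^{p-1}(a)$. Since $\partial_i^p$ vanishes on $Q$, we obtain
\[
\nabla_i^p=\partial_i(f)^p\,\partial_T^p \tag{$*$}
\]
The hypothesis gives $\partial_i(f)\in\fm$, so $\partial_i(f)^p$ is zero in $\overline Q$. Thus, Lemma \eqref{cartier} applies to $L$. It identifies the de Rham complex of $L$ with $(\Omega_Q/\bsy\Omega_Q)\otimes_kH$, where $H$ is the cohomology in degree $0$. It also shows that evaluation maps $H$ bijectively to $L/\fm L=k\langle T\rangle$.
\end{proof}

The hypothesis on $f$ cannot be dropped.

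\begin{example}
For $f=x_1$ formula $(*)$ gives $\nabla_1^p=\partial_T^p$. The space $\HH^0(\kos{\bsy}{B_k(f)})$ then embeds into $\bigoplus_{j<p}\overline QT^{(j)}$, so it is finite.
\end{example}

\section{Regularity}
\label{Regularity}

Kunz \cite{Ku} characterizes regular rings by the flatness of the Frobenius endomorphism. Here regularity is characterized by a finiteness property over that map.

\begin{theorem}
\label{kunz}
For $X=\Spec R$, and for either choice of $A$, the following conditions are equivalent.
\begin{enumerate}[\quad\rm(i)]
\item The ring $R$ is regular.
\item The morphism $k\lot_A\RGcr(X/A)\to\Omega_R$ is an isomorphism.
\item The cone of that morphism has finite cohomology over $k$.
\item The module $\Hcr(X/k)$ is finite over $R$, acting through Frobenius.
\end{enumerate}
\end{theorem}

The proof is given at the end of the section. Its main step is the next result, stated in the notation of \eqref{affine}. The passage to a flat complex is needed because $C_W$ may have torsion.

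\begin{proposition}
\label{infinite}
Assume $R=Q/I$ with $I\subseteq\fm$, and that $R_\fm$ is not regular.

There is a quasi-isomorphism $\widetilde C\to C_A$ of DG modules over $\Omega_{Q_A}$, with $\widetilde C$ bounded and flat over $A$, such that $N=k\otimes_A\widetilde C$ satisfies
\[
\rank_k\HH^0(\kos{\bsy}N)=\infty
\]
In particular, $\rank_k\HH^0(\kos{\bsy}{C_k})=\infty$.
\end{proposition}

We first choose an equation whose divided powers can be detected.

\begin{lemma}
\label{arc}
Under the hypotheses of the proposition, there exist $f\in I\cap\fm^2$ and a homomorphism of $k$-algebras
\[
\varepsilon\colon D_1\lra k\langle T\rangle/Tk\langle T\rangle
\]
that annihilates $\fm D_1$ and sends $\gamma_j(f)$ to the class of $T^{(j)}$ for each $j$.
\end{lemma}

\begin{proof}
Choose $g_1,\dots,g_r\in I$ whose classes form a basis of $(I+\fm^2)/\fm^2$. Subtracting $k$-linear combinations of these elements from generators of $I$, we get
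\[
I=(g_1,\dots,g_r,f_1,\dots,f_s)\qquad\text{with}\qquad f_1,\dots,f_s\in\fm^2
\]
The $\fm$-adic completion of $Q/(g_1,\dots,g_r)$ is a power series ring $k[[z_1,\dots,z_e]]$. As $R_\fm$ is not regular, some $f_i$ has a non-zero image $h$ in it.

Let $(b_1,\dots,b_e)$ be the lexicographically least exponent of a monomial occurring in $h$, and choose an integer $M>b_1+\dots+b_e$. When $z_i$ is given weight $M^{e-i}$, that monomial has smaller weight than every other monomial of $h$. The substitution $z_i\mapsto t^{M^{e-i}}$ therefore does not annihilate $h$. It yields a homomorphism of $k$-algebras $\alpha\colon Q\to V=k[[t]]$ with
\[
\alpha(\fm)\subseteq tV\,,\qquad \alpha(g_1)=\dots=\alpha(g_r)=0\,,\qquad\alpha(I)\ne0
\]
Let $f$ be one of the $f_i$ for which $\alpha(f_i)$ has least order. The element $w=\alpha(f)$ is non-zero, lies in $tV$, and generates $\alpha(I)V$.

The map $k[T]\to V$ with $T\mapsto w$ is injective, hence flat. By \eqref{flat}, the envelope of $wV$ is $V\otimes_{k[T]}k\langle T\rangle$. Functoriality extends $\alpha$ to a homomorphism from $D_1$ to this ring, which sends $\gamma_j(f)$ to $1\otimes T^{(j)}$. Reduction modulo $t$ gives $\varepsilon$.
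\end{proof}

\begin{proof}[Proof of Proposition \emph{\eqref{infinite}}]
Take $f$ and $\varepsilon$ from the lemma, and lift $f$ to $\tilde f\in Q_A$. By \eqref{poincare}, the assignment $T^{(j)}\mapsto\gamma_j(\tilde f)$ defines a morphism $B_A(\tilde f)\to C_A$ of DG modules over $\Omega_{Q_A}$.

For each homogeneous $c\in C_A$, add to $B_A(\tilde f)$ a direct summand that is free over $\Omega_{Q_A}$ on elements $e_c$ and $de_c$, and map them to $c$ and $dc$. The result is a surjective morphism $G\to C_A$, with $G$ bounded and free over $A$. Its kernel $G'$ is torsion-free, hence flat, over $A$. Let $\widetilde C$ be the mapping cone of the inclusion $G'\subseteq G$. It is bounded and flat over $A$, the induced map $\widetilde C\to C_A$ is a quasi-isomorphism, and $B_A(\tilde f)\to C_A$ factors through it.

We now have morphisms of complexes of $S$-modules
\[
B_k(f)\lra N\lra C_k\lra D_1\xrightarrow{\ \varepsilon\ }k\langle T\rangle/Tk\langle T\rangle
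\]
where the third one is the projection onto degree $0$. The last term is annihilated by $\bsy$, so \eqref{betti} gives maps
\[
\HH^0(\kos{\bsy}{B_k(f)})\lra\HH^0(\kos{\bsy}N)\lra k\langle T\rangle/Tk\langle T\rangle
\]
By the choice of $\varepsilon$, their composition is evaluation followed by reduction modulo $T$. Theorem \eqref{separated} shows that it is surjective. Its target has the infinite basis $\{T^{(pj)}\}_{j\ge0}$, so the middle term has infinite rank.

When $A=k$ the map $N\to C_k$ is an $S$-linear quasi-isomorphism, whence the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\eqref{kunz}}]
Write $R=Q/I$. The implication (i) $\implies$ (ii) is contained in \eqref{comparison}, and (ii) $\implies$ (iii) is clear. As $\Omega_R$ is a bounded complex of finite $S$-modules, (i) $\implies$ (iv) follows from (ii) with $A=k$.

Assume that $R$ is not regular. By \eqref{extension} and a translation of coordinates, we may assume that Proposition \eqref{infinite} applies. In view of \eqref{betti}, neither $\HH(N)$ nor $\HH(C_k)$ is finite over $S$. The second fact contradicts (iv). The morphism in (ii) is represented by the $S$-linear map $N\to\Omega_R$, so the first fact contradicts (iii).
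\end{proof}

\section{Obstructions}
\label{Obstructions}

The preceding section produces infinitely many local classes at each singular point. We describe three situations in which they cannot cancel globally.

\subsection{Isolated singularities}
In the next theorem the scheme need not be reduced, or locally a complete intersection, and $\Sing X$ may have other components of any dimension. For the special singularities mentioned in the introduction the result is due to Bhatt \cite{Bh}.

\begin{theorem}
\label{isolated}
If $X$ is proper and $\Sing X$ has an isolated point, then $\Hcr(X/W)$ is not finite over $W$ and $\Hcr(X/k)$ is not finite over $k$.
\end{theorem}

\begin{proof}
Assume that $\Hcr(X/A)$ is finite over $A$, and let $\cT$ be the cone of the morphism $\rho_A$ from \eqref{comparison}. As $k$ has a finite free resolution over $A$, the functor $k\lot_A-$ commutes with $\RG$ and preserves finiteness of cohomology. As $X$ is proper, $\HH(X,\Omega_X)$ is finite over $k$. It follows that $\HH(X,\cT)$ is finite over $k$.

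Let $x$ be an isolated point of $\Sing X$, and $U$ an affine neighborhood of $x$ containing no other singular point. The complex $\cT$ is exact on $U\smallsetminus\{x\}$, so the Mayer--Vietoris sequence yields
\[
\HH(X,\cT)\cong\HH(U,\cT)\oplus\HH(X\smallsetminus\{x\},\cT)
\]
Thus, $\HH(U,\cT)$ is finite. By Theorem \eqref{kunz} the scheme $U$ is regular, which is a contradiction.
\end{proof}

Together with Berthelot's finiteness theorem, this gives:

\begin{corollary}
\label{low}
If $X$ is a proper reduced curve or a proper normal surface, then $\Hcr(X/W)$ is finite over $W$ if and only if $X$ is smooth. \qed
\end{corollary}

\subsection{Coefficients}
For the rest of the section $X$ is a closed subscheme of $\BP^n=\BP^n_k$, with envelope $\cD$. We also write $\phi$ for the $k$-morphism $\BP^n\to\BP^n$ given in homogeneous coordinates by $y_a=x_a^p$ for $0\le a\le n$. Set
\[
\cC=\phi_*(\cD\otimes\Omega_{\BP^n})\qquad\text{and}\qquad\cC(j)=\cC\otimes\cO(j)
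\]
These are bounded complexes of quasi-coherent sheaves with $\cO$-linear differentials.

The line bundle $\phi^*\cO(j)=\cO(pj)$ has a canonical connection, for which the sections of $\cO(j)$ are horizontal. By \eqref{poincare} it defines a crystal $\cE_j$ of rank one on $X$ over $k$, and
\[
\Hcr(X/k,\cE_j)\cong\HH(\BP^n,\cC(j))
\]

\begin{theorem}
\label{twists}
Assume that $X$ is singular and set $s=\dim\Sing X$. Among any $s+1$ consecutive integers there is one, $j$, for which $\Hcr(X/k,\cE_j)$ is not finite over $k$.
\end{theorem}

A global Koszul complex provides the link with Section \ref{Regularity}.

\begin{chunk}
\label{global koszul}
Assume that $o=(1:0:\dots:0)$ is a singular point of $X$. Let $\cK$ be the Koszul complex on the sections $y_1,\dots,y_n$ of $\cO(1)$. The complex $\cK\otimes\cC$ has a finite filtration whose subquotients are finite direct sums of shifts of the $\cC(-i)$ with $0\le i\le n$. It is exact away from $o$, so its cohomology can be computed on the chart $y_0\ne0$. The sections of $\cC$ over this chart form the complex $C_k$ of \eqref{affine}, hence
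\[
\HH(\BP^n,\cK\otimes\cC)\cong\HH(\kos{\bsy}{C_k})
\]
Both the filtration and the isomorphism are compatible with $\cO$-linear endomorphisms of $\cC$. By Proposition \eqref{infinite}, the displayed space has infinite rank.
\end{chunk}

\begin{proof}[Proof of Theorem \emph{\eqref{twists}}]
After a finite extension of $k$ and a linear change of coordinates, $o$ is a singular point of $X$, and there are $s+1$ linear forms with no common zero on $\phi(\Sing X)$. Let $\cK'$ be the Koszul complex on these forms.

The cone $\cT$ of $\cC\to\phi_*\Omega_X$ is exact outside $\phi(\Sing X)$, so $\cK'\otimes\cT(j)$ is exact for every $j$. This complex has a filtration whose subquotients are shifts of
\[
\cT(j-i)^{\oplus\binom{s+1}{i}}\qquad\text{for}\qquad 0\le i\le s+1
\]
If $\HH(\BP^n,\cT(j))$ is finite for $s+1$ consecutive values of $j$, then ascending and descending induction show that it is finite for all $j$. Since $\phi_*\Omega_X$ is a bounded complex of coherent sheaves, the same implication holds for $\cC$. Finiteness of $\HH(\BP^n,\cC(j))$ for all $j$ is ruled out by \eqref{global koszul}.
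\end{proof}

\subsection{Complete intersections}
For these schemes constant coefficients suffice, regardless of the dimension of the singular locus.

\begin{theorem}
\label{ci}
If $X\subseteq\BP^n$ is singular and is defined by a regular sequence of forms, then $\Hcr(X/W)$ is not finite over $W$ and $\Hcr(X/k)$ is not finite over $k$.
\end{theorem}

The reason is that the twists of $\cC$ are connected by maps in both directions.

\begin{construction}
\label{operators}
Let $F_1,\dots,F_c$ be the forms defining $X$, and $d_1,\dots,d_c$ their degrees. On the chart $x_a\ne0$ set $f_i=F_i/x_a^{d_i}$, and describe $\cD$ as in \eqref{regular sequence}.

The derivation $\partial_{T_i}^p$ of $k\langle T_1,\dots,T_c\rangle$ annihilates $T_1,\dots,T_c$, so it induces an $\cO$-linear endomorphism $\theta_{i,a}$ of $\cD$ over the chart. The connection on $\cD$ is induced by $d+\sum_h df_h\,\partial_{T_h}$, so it commutes with $\theta_{i,a}$. On the basis in \eqref{regular sequence}, the map $\theta_{i,a}$ lowers $j_i$ by one, and kills the elements with $j_i=0$.

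For a unit $v$ one has $\gamma_{pj}(vf)=v^{pj}\gamma_{pj}(f)$. Hence $\theta_{i,b}=(x_b/x_a)^{pd_i}\theta_{i,a}$ holds on the intersection of two charts, and the maps $\theta_{i,a}\otimes y_a^{-d_i}$ glue to a morphism
\[
\Theta_i\colon\cC\lra\cC(-d_i)
\]
The endomorphisms $\theta_i=y_0^{d_i}\Theta_i$ of $\cC$ commute with each other, and $\theta_i$ restricts to $\theta_{i,0}$ on the chart $y_0\ne0$. Each section of $\cC$ over an open set is annihilated by a power of $\theta_i$.
\end{construction}

\begin{proof}[Proof of Theorem \emph{\eqref{ci}}]
Lift the forms $F_i$ to $W$, and let $\cD_m$ be the envelope of $X$ in $\BP^n_{W_m}$. By \eqref{regular sequence} there are exact sequences
\[
0\lra\cD_m\xrightarrow{\ p\ }\cD_{m+1}\lra\cD_1\lra0
\]
Passing to de Rham complexes and to the limit, one gets a triangle
\[
\RGcr(X/W)\xrightarrow{\ p\ }\RGcr(X/W)\lra\RGcr(X/k)\lra
\]
Thus, it suffices to prove the assertion over $k$. By \eqref{extension} we may assume that $o$ is a singular point. Suppose that $\HH(\BP^n,\cC)$ is finite.

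Fix $i$. The \v Cech complex of the standard covering shows that each class in $\HH(\BP^n,\cC)$ is annihilated by a power of $\theta_i$. By finiteness, a single power $\theta_i^v$ annihilates all classes. Given $j\ge0$, choose $m$ with $md_i\ge j$. The endomorphism $\theta_i^{m+v}$ of $\cC(-j)$ factors as
\[
\cC(-j)\xrightarrow{\ y_0^j\ }\cC\xrightarrow{\ \theta_i^v\ }\cC
\xrightarrow{\ y_0^{md_i-j}\Theta_i^m\ }\cC(-j)
\]
so it is zero on $\HH(\BP^n,\cC(-j))$. From \eqref{global koszul} and \eqref{nilpotent} we conclude that $\theta_i$ is nilpotent on $\HH(\kos{\bsy}{C_k})$.

The action on the basis shows that, in $C_k$, each $\theta_i$ maps the common kernel of $\theta_1,\dots,\theta_{i-1}$ onto itself. The complex $\kos{\bst}{C_k}$ is therefore quasi-isomorphic over $S$ to a shift of the common kernel of all the $\theta_i$, namely
\[
\big(Q/(f_1^p,\dots,f_c^p)\big)\otimes_Q\Omega_Q
\]
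This is a bounded complex of finite $S$-modules. By \eqref{betti}, the complex
\[
\kos{\bsy}{\kos{\bst}{C_k}}\cong\kos{\bst}{\kos{\bsy}{C_k}}
\]
has finite cohomology over $k$. Lemma \eqref{sandwich} now shows that $\HH(\kos{\bsy}{C_k})$ is finite, which contradicts Proposition \eqref{infinite}.
\end{proof}

\section{Coverings}
\label{Coverings}

We turn to the existence question. By Corollary \eqref{low} and Theorem \eqref{isolated}, the next result is optimal with respect to the dimension of the variety, the dimension in which it can be normal, and the dimension of its singular locus.

\begin{theorem}
\label{existence}
For every integer $e\ge2$ there is a projective variety $X$ over $k$, of dimension $e$, with the following properties.
\begin{enumerate}[\quad\rm(1)]
\item The set $\Sing X$, with its reduced structure, is an elliptic curve.
\item The variety $X$ is a divisor in a smooth variety, and is normal when $e\ge3$.
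\item The $W$-module $\Hcr(X/W)$ is free of rank $4e$, and $\rank_k\Hcr(X/k)=4e$.
\end{enumerate}
\end{theorem}

The theorem is proved after we compute the cohomology of a class of cyclic coverings with arbitrary branch divisor.

\begin{construction}
\label{covering}
Define a prime $\ell\ne p$ and an elliptic curve $E$ over $W$ as follows:
\[
\begin{array}{lll}
\ell=2\,,\quad&E\colon v^2=u^3-u\quad&\text{when }p\ne2\\[2pt]
\ell=3\,,&E\colon v^2+v=u^3&\text{when }p=2
\end{array}
\]
The discriminants, $64$ and $-27$, are units in the respective cases. Let $\sigma$ be the section $(0,0)$ and set $\cN=\cO_E(\sigma-\infty)$. The function $u$, respectively $v$, has divisor $\ell(\sigma-\infty)$; we use it to trivialize $\cN^\ell$.

On the special fiber $\cN$ has degree $0$ and order $\ell$, so for $0<a<\ell$ the bundle $\cN^{-a}$ has no cohomology there. Induction on $m$ gives
\[
\RG(E_{W_m},\cN^{-a})=0\qquad\text{for}\quad 0<a<\ell \tag{$\dagger$}
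\]

Fix integers $r,b\ge1$. On $Z=\BP^r_W\times_WE$ form the line bundle $\cM=\cO(b)\boxtimes\cN$. A non-zero form $g\in k[x_0,\dots,x_r]$ of degree $b\ell$ defines a section of $\cM^\ell$ over the special fiber $Z_k$. Let $X_g$ be the divisor $z^\ell=g$ in the total space of $\cM$ over $Z_k$, where $z$ is the tautological section. The projection $\pi\colon X_g\to Z_k$ is finite and flat, so $X_g$ is projective of dimension $r+1$.
\end{construction}

\begin{proposition}
\label{invariance}
For every form $g$ as above, $\pi$ induces an isomorphism
\[
\RGcr(Z_k/A)\simeq\RGcr(X_g/A)
\]
\end{proposition}

\begin{proof}
It suffices to prove the corresponding statement over each $W_m$. Fix $m$, and write $Z$ and $E$ for the reductions to $W_m$. Let $q\colon Z\to\BP^r_{W_m}$ be the projection.

Let $P$ and $P'$ be the total spaces of $\cM$ and $\cM^\ell$. The $\ell$th power map $P\to P'$ is finite and flat. The section $g$ embeds $Z_k$ into $P'$, and the preimage of this subscheme in $P$ is $X_g$. Let $\cD'$ and $\cD$ be the envelopes of $Z_k\subseteq P'$ and $X_g\subseteq P$. We regard sheaves on $P$ and $P'$ as sheaves on $Z$, by means of the affine projections. By \eqref{poincare}, the map under consideration is obtained by applying $\RG(Z,-)$ to
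\[
\iota\colon\cD'\otimes_{\cO_{P'}}\Omega_{P'}\lra\cD\otimes_{\cO_P}\Omega_P
\]

As $\cN^\ell$ is trivial, the pair $Z_k\subseteq P'$ is the product with $E$ of a pair over $\BP^r_{W_m}$. Two applications of \eqref{flat} show that $\cD'$ is the inverse image under $q$ of a quasi-coherent sheaf, and that
\[
\cD=\bigoplus_{a=0}^{\ell-1}\cD'\otimes_{\cO_Z}\cM^{-a}
\]
In terms of a local fiber coordinate $z$ on $P$, we thus have
\[
\cD\otimes_{\cO_P}\Omega_P=\bigoplus_{a=0}^{\ell-1}
\Big((\cD'\otimes_{\cO_Z}\Omega_Z)\,z^a\oplus(\cD'\otimes_{\cO_Z}\Omega_Z)\,z^a\,dz\Big)
\]
Assign weight $1\in\mathbb Z/\ell\mathbb Z$ to $z$ and to $dz$, and weight $0$ to $\cD'$ and to $\Omega_Z$. This grading does not depend on the choice of $z$, and the differential preserves it.

The function $z^\ell$ is a fiber coordinate on $P'$, one has $d(z^\ell)=\ell z^{\ell-1}dz$, and $\ell$ is invertible. Hence $\iota$ is an isomorphism onto the summand of weight $0$.

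For $0<a<\ell$, the term of degree $i$ in the summand of weight $a$ is an extension of
\[
\cD'\otimes\Omega_Z^{i-1}\otimes\cM^{-a}\qquad\text{by}\qquad\cD'\otimes\Omega_Z^{i}\otimes\cM^{-a}
\]
Since $\Omega^1_E$ is trivial, both sheaves have the form $q^*\cG\otimes\cN^{-a}$, with $\cG$ quasi-coherent and $\cN$ pulled back to $Z$. The map $q$ is flat, so the projection formula, flat base change, and $(\dagger)$ give
\[
\mathbf Rq_*(q^*\cG\otimes\cN^{-a})\simeq\cG\lot\mathbf Rq_*(\cN^{-a})=0
\]
Each summand of non-zero weight is thus a bounded complex of sheaves without cohomology, so $\RG(Z,\iota)$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\eqref{existence}}]
Set $r=e-1$ and $X=X_g$, where
\[
g=\begin{cases}
x_0x_1^{2\ell-1}&\text{for }r=1\\
x_1^\ell+\dots+x_r^\ell&\text{for }r\ge2
\end{cases}
\]
In both cases the hypersurface $g=0$ has exactly one singular point, $(1:0:\dots:0)$.

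Locally $X$ is given by an equation $z^\ell=cg_0$, where $g_0$ is a dehomogenization of $g$ and $c$ is a unit on an open subset of $E_k$. As $\ell$ is invertible, the singular points are those at which $z$, $g_0$, and $dg_0$ vanish. This proves (1).

Over an algebraic closure $\bar k$ the form $g$ has an irreducible factor of multiplicity one. By Eisenstein's criterion, the generic fiber of $X_{\bar k}\to Z_{\bar k}$ is the spectrum of a field. That map is finite and flat, so $X_{\bar k}$ is integral, and $X$ is a variety. By construction $X$ is a divisor in a smooth variety, hence it is Cohen--Macaulay. Its singular locus has codimension $e-1$, so Serre's criterion gives (2).

By Proposition \eqref{invariance}, one has $\Hcr(X/A)\cong\Hcr(Z_k/A)$. The latter is the de Rham cohomology of the smooth lifting $\BP^{e-1}_A\times_AE_A$, which is free of rank $4e$.
\end{proof}

The examples also show that finiteness of crystalline cohomology is not governed by the local structure of the singularities.

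\begin{remark}
Let $X=X_g$ be as in the proof above, and let $Y$ be the covering $z^\ell=g$ of $\BP^r_k$, formed in the total space of $\cO(b)$. Extracting an $\ell$th root of the trivialization of $\cN^\ell$ gives a finite \'etale covering $E'\to E_k$, with $X\times_{E_k}E'\cong Y\times E'$. The variety $Y$ has a single singular point, and after a finite extension of $k$ it is a retract of $Y\times E'$. By Theorem \eqref{isolated} and \eqref{extension}, the module $\Hcr((Y\times E')/W)$ is not finite. Thus, finiteness is lost on passing from $X$ to an \'etale covering of degree prime to $p$.
\end{remark}

\end{document}
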